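\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{prop}[subsection]{Proposition}
\newtheorem{thm}[subsection]{Theorem}
\theoremstyle{definition}
\newtheorem{rem}[subsection]{Remark}

\newcommand{\BC}{\mathbb C}
\newcommand{\BZ}{\mathbb Z}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\GO}{{G(\mathbf O)}}
\newcommand{\GF}{{G(\mathbf F)}}
\newcommand{\LG}{{\check G}}
\newcommand{\LT}{{\check T}}
\newcommand{\Lg}{{\check{\mathfrak g}}}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fZ}{\mathfrak Z}
\newcommand{\fB}{\mathfrak B}
\newcommand{\ach}{{\check\alpha}}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\ind}{ind}

\begin{document}

\title{Equivariant ($K$-)homology of affine Grassmannian and divided differences}
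\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

\subsection{}
Fix an almost simple algebraic group $G$ over $\BC$, with Langlands dual group
$\LG$. Put $\mathbf O=\BC[[\mathsf t]]$, $\mathbf F=\BC((\mathsf t))$ and
$\Gr_G=\GF/\GO$. Bezrukavnikov, Finkelberg and Mirkovi\'c
\cite[Theorems 2.12 and 2.15]{BFM} computed the convolution algebras
$H^\GO_\bullet(\Gr_G)$ and $K^\GO(\Gr_G)$. Both are commutative. The spectrum
of the first is the universal centralizer of $\LG$, and the spectrum of the
second is an affine blow-up of $\LT\times T$ divided by the Weyl group. In both
cases loop rotation quantizes the natural Poisson structure. We give a short
proof of these statements for all $G$.

By fixed point localization, the $T$-equivariant ($K$-)homology $M$ of the
affine Grassmannian of the adjoint group is a space of rational functions. We
compare it with an explicit ring $A$, defined by one condition for each root.
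Suppose that $E\subset A$ is a module over the regular functions which contains
$1$ and is stable under the divided differences of the finite Weyl group. Then
\begin{equation}\label{circle}
M\subset E\subset A\subset M .
\end{equation}
The first inclusion holds because the Bott--Samelson classes span $M$, and the
last one because they are a basis. So it is enough to find one such $E$ on the
side of the centralizer, and one on the side of the blow-up. Each takes less
than a page.

\subsection{Earlier work}
The proof in \cite{BFM} computes both sides by generators and relations in
rank one. It transfers the result to the generic points of the discriminant by
passing to centralizers of semisimple elements, and concludes by the flatness
of both sides. Flatness of the blow-up is delicate: in the corrected version of
\cite{BFM} it comes from an \'etale local comparison with the universal
centralizers of auxiliary Lie algebras. This scheme of proof was axiomatized in
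\cite[Theorem 5.26]{BFN}, and it underlies \cite{BiF} and \cite{We}. Other
proofs of the homological theorem use the geometric Satake equivalence
\cite{BF,YZ}.

The closest work to ours is that of Gannon and Ginzburg \cite{GG}, preceded by
\cite{Gi}. They obtain the functions on the universal centralizer of a simply
connected group by closing $\BC[\LT\times\ft]$ under divided differences and
taking invariants. They deduce this from a study of Weil restrictions and from
Knop's theorem \cite{Kn} (see also \cite{DG}) that the centralizer is the fixed
locus in such a restriction. Together with the theory of Kostant and Kumar,
this gives one more route to the homological theorem.

Since the chain \eqref{circle} closes up, we never have to establish an
isomorphism locally. Thus we compute no ring in rank one and pass to no Levi
subgroup. We use neither Knop's theorem, nor the Satake equivalence, nor the
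Beilinson--Drinfeld Grassmannian. Flatness of the blow-up is a corollary, and
the singularities of $T/W$ for non simply connected $G$ play no role. All that
is left of the rank one analysis is the pair of identities \eqref{conj} and
\eqref{u}. The results we quote are Kostant's theorems on regular elements, the
Bruhat decomposition, the cellular fibration lemma and the localization
theorem. They are stated in \ref{kostant} and \ref{reminder}.

The separate ingredients are known. The description of $M$ by Demazure
operators is due to Kostant and Kumar \cite{KK1,KK2} and to Peterson, see
\cite{La,LSS}. The product and its deformation are read off from fixed points
as in \cite[\S6]{BFM} and \cite[\S5]{BFN}. The fractions $u_\alpha$, and the
idea of inverting all roots but one, are taken from \cite{BFM}. The map to the
torus in \ref{lower} is the one used in \cite{Kn,DG}; in \cite[2.3]{Gi} it is
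attributed to Beilinson and Kazhdan. Identity \eqref{conj} is a one-root
version of the familiar conjugation of $x\in\ft^{reg}$ to the sum of $x$ and a
principal nilpotent. The module $N$ in \ref{simple} is in the spirit of the
residue conditions of \cite{GKV}. Our contribution is the arrangement
\eqref{circle} and its application to the blow-up.

\section{Notation and statement of the results}

\subsection{The two theories}\label{two}
Let $T\subset G$ be a maximal torus, with Lie algebra $\ft$, Weyl group $W$ and
root system $R$. We choose positive roots. Let $Y$ be the cocharacter lattice
of $T$, so that $\LT=\Spec\BC[Y]$, and let $\Lambda\supset Y$ be the coweight
lattice. Every root $\alpha$ is simple for some choice of positive roots, so
$\langle\alpha,\Lambda\rangle=\BZ$.

The letter $h$ stands either for Borel--Moore homology or for the Grothendieck
group of coherent sheaves, with complex coefficients. For an ind-variety we
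take the direct limit over invariant closed subvarieties. The ring $S=h^T(pt)$
is $\BC[\ft]$ (resp.\ $\BC[T]$). The Euler class of a weight $\chi$ is
$x_\chi=\chi$ (resp.\ $x_\chi=1-e^{-\chi}$). For a root $\alpha$ the ratio
$x_{-\alpha}/x_\alpha$ is a unit, and
\[
\kappa:=x_\alpha^{-1}+x_{-\alpha}^{-1}
\]
is the constant $0$ (resp.\ $1$). We put $\Delta=\prod_{\alpha>0}x_\alpha$.

We work in the group algebras
\[
P=S[\Lambda]\ \subset\ Q=\Frac(S)[\Lambda],
\]
with basis $t^\lambda$, $\lambda\in\Lambda$. The group $W$ acts on them
diagonally. The group $\Gamma=\Hom(\Lambda/Y,\BC^*)=\pi_1(\LG)$ acts by
rescaling the $t^\lambda$, and commutes with $W$. The ring $P^\Gamma=S[Y]$ is
$\BC[\LT\times\ft]$ (resp.\ $\BC[\LT\times T]$).

\subsection{The universal centralizer}\label{defZ}
A nondegenerate invariant form on $\Lg$ identifies $\operatorname{Lie}\LT$ with
its dual $\ft$, and $\LG\times\Lg$ with $\mathsf T^*\LG$. We put
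\[
C=\{(g,x)\in\LG\times\Lg^{reg}:\ \Ad_gx=x\},\qquad
\fZ^\LG_\Lg=C/\!/\LG=\Spec\BC[C]^\LG .
\]
This is a scheme over $\ft/W$. As a Hamiltonian reduction it carries the
symplectic form whose pullback to $C$ is the restriction of the canonical form
of $\mathsf T^*\LG$.

\subsection{The affine blow-up}\label{defB}
Consider the ideals $J(\alpha)=(x_\alpha,\,1-t^\ach)$ and
$J=\bigcap_{\alpha\in R}J(\alpha)$ of $P$. In the case of $K$-theory,
$J^\Gamma$ is the ideal of
$\bigcup_\alpha\ker\ach\times\ker\alpha\subset\LT\times T$. The affine blow-up
along this subvariety is the spectrum of the ring $P^\Gamma[J^\Gamma/\Delta]$,
generated over $P^\Gamma$ by the fractions $f/\Delta$ with
$f\in J^\Gamma$.\footnote{In \cite[2.5]{BFM} it is introduced as the complement
in the blow-up of the strict transform of the divisor $\Delta=0$. As in
\cite[1.2]{GG}, we understand this to be the chart on which $\Delta$ is an
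equation of the exceptional divisor.} Its quotient by $W$ is
\[
\fB^\LG_G=\Spec\big(P^\Gamma[J^\Gamma/\Delta]\big)^W\longrightarrow T/W .
\]

\subsection{Poisson structures}\label{poisson}
A coweight $\lambda$ defines a translation invariant vector field $\xi_\lambda$
on $\ft$ (resp.\ $T$). The canonical symplectic form on
$\LT\times\ft=\mathsf T^*\LT$ (resp.\ on $\LT\times T$) gives the
\emph{standard bracket} on $Q^\Gamma$:
\begin{equation}\label{bracket}
\{ft^\lambda,\,gt^\mu\}=\big(f\,\xi_\lambda(g)-g\,\xi_\mu(f)\big)\,t^{\lambda+\mu},
\qquad f,g\in\Frac(S).
\end{equation}
It defines a Poisson structure on $\fB^\LG_G$, a priori a rational one. The
overall sign is a matter of convention: it is reversed by the inversion of
$\LG$ and $\LT$, which acts on $\fZ^\LG_\Lg$ and on $\fB^\LG_G$.

\subsection{Divided differences}\label{dd}
For $\alpha\in R$ let $S_\alpha=S[x_\beta^{-1}:\ \beta\in R,\ \beta\ne\pm\alpha]$.
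For an $S$-submodule $E\subset Q$ let $E_\alpha=S_\alpha E$. The ring $S$ is
factorial, and $x_\alpha,x_\beta$ are coprime for $\beta\neq\pm\alpha$, since
their common zeros have codimension two. Hence $S=\bigcap_\alpha S_\alpha$, and
\begin{equation}\label{free}
E=\bigcap_{\alpha\in R}E_\alpha\quad\text{if $E$ is a free $S$-module.}
\end{equation}
We put
\[
\partial_\alpha f=\frac{f-s_\alpha f}{x_\alpha}\quad(f\in Q),\qquad
u_\alpha=\frac{1-t^\ach}{x_\alpha},\qquad
A=\bigcap_{\alpha\in R}P_\alpha[u_\alpha].
\]
The reflection $s_\alpha$ preserves $S_\alpha$ and acts trivially on
$S/x_\alpha S$, so $\partial_\alpha$ preserves $S$ and $S_\alpha$. Directly
from the definition, $w\partial_\alpha w^{-1}=\partial_{w\alpha}$ and
\begin{equation}\label{leibniz}
\partial_\alpha(fg)=\partial_\alpha(f)\,g+s_\alpha(f)\,\partial_\alpha(g),
\qquad \partial_\alpha^2=\kappa\,\partial_\alpha .
\end{equation}
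We call a $P$-submodule of $Q$ \emph{stable} if it contains $1$ and is
preserved by all the $\partial_\alpha$, $\alpha\in R$.

\begin{prop}\label{cent}
Consider the case of homology, and let $\LG$ be simply connected. Restriction
to $\LT\times\ft^{reg}\subset C$ identifies $\BC[C]^\LG$ with $E^W$ for some
stable module $E\subset A$.
\end{prop}

\begin{prop}\label{blow}
In either theory, $P[J/\Delta]$ lies in $A$ and contains a stable module.
\end{prop}

\subsection{Convolution algebras}
We regard $h^\GO(\Gr_G)$ as an algebra over $h^\GO(pt)=S^W$ under convolution.
Let $\Gm$ act by loop rotation. Then $h^{\Gm}(pt)$ is $\BC[\hbar]$
(resp.\ $\BC[q^{\pm1}]$, in which case we put $\hbar=q-1$). We check in
\ref{loop} that $h^{\GO\rtimes\Gm}(\Gr_G)$ has no $\hbar$-torsion and reduces
to $h^\GO(\Gr_G)$ modulo $\hbar$. Once the latter algebra is known to be
commutative, it acquires the \emph{loop rotation bracket}
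$\hbar^{-1}(a\star b-b\star a)\bmod\hbar$.

\begin{thm}[\cite{BFM}, 2.12]\label{H}
a) Convolution on $H^\GO_\bullet(\Gr_G)$ is commutative.

b) There is a natural isomorphism
$\Spec H^\GO_\bullet(\Gr_G)\simeq\fZ^\LG_\Lg$ of schemes over $\ft/W$.

c) It takes the loop rotation bracket to the bracket of the symplectic form
of~\ref{defZ}.
\end{thm}

\begin{thm}[\cite{BFM}, 2.15]\label{K}
a) Convolution on $K^\GO(\Gr_G)$ is commutative.

b) There is a natural isomorphism $\Spec K^\GO(\Gr_G)\simeq\fB^\LG_G$ of
schemes over $T/W$.

c) It takes the loop rotation bracket to the bracket of~\ref{poisson}. In
particular, the latter is regular.
\end{thm}

In \cite{BFM} the last comparison is stated for simply connected $G$. We do not
need this assumption.

\section{Centralizers and divided differences}\label{secC}

Here we prove Proposition~\ref{cent}. Thus $S=\BC[\ft]$, $Y=\Lambda$ and
$P=\BC[\LT\times\ft]$.

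\subsection{Reminder on regular elements}\label{kostant}
We use the following classical facts; see \cite{Ko} and \cite[2.1, 2.3]{Gi}.

(i) The map $\Lg^{reg}\to\ft/W$ is smooth, and each fiber is a single
$\LG$-orbit. The centralizer of a point of $\ft^{reg}$ is $\LT$. The ring $S$
is free over $S^W$.

(ii) The variety of pairs $(x,\fb)$, where $\fb\subset\Lg$ is a Borel
subalgebra and $x\in\fb$ is regular in $\Lg$, is identified with
$\Lg^{reg}\times_{\ft/W}\ft$ by $(x,\fb)\mapsto(x,\ x\bmod[\fb,\fb])$.

\subsection{The module $E$}
Consider the map
\[
\LG\times\Lg^{reg}\to\Lg^{reg}\times_{\ft/W}\Lg^{reg},\qquad
(g,x)\mapsto(\Ad_gx,\,x).
\]
By (i), both sides are smooth over the second factor, and on each fiber this is
the orbit map onto a homogeneous space. So the map is smooth. Its base change
to the diagonal is $C\to\Lg^{reg}$. Hence $\widetilde C=C\times_{\ft/W}\ft$ is
smooth over $\ft$. In particular $\widetilde C$ is reduced, and the preimage of
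$\ft^{reg}$ is dense in it.

By (i) again, this preimage is the $\LG$-saturation of $\LT\times\ft^{reg}$,
embedded by $(g,x)\mapsto((g,x),x)$. Therefore restriction embeds
\[
\BC[\widetilde C]^\LG=Z\otimes_{S^W}S,\qquad Z:=\BC[C]^\LG,
\]
into $Q$. We define $E=S\cdot Z\subset Q$ to be the image. We have
$S^W\subset Z\subset Q^W$, so averaging over $W$ gives $E^W=Z$.

\subsection{$E$ is stable}\label{lower}
For $f\in S$ and $z\in Z$ we have $\partial_\alpha(fz)=\partial_\alpha(f)z\in E$.
Since $E$ is a ring containing $S$, it remains to see that $t^\lambda\in E$. By
(ii), a point of $\widetilde C$ is a triple $(g,x,\fb)$. The condition
$\Ad_g\fb=\fb$ is closed and holds over $\ft^{reg}$, so it holds everywhere.
Thus $g$ lies in the Borel subgroup with Lie algebra $\fb$, and we can project
it to the abstract Cartan torus. This gives a $\LG$-invariant morphism
$\widetilde C\to\LT$ which extends the first projection of
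$\LT\times\ft^{reg}$. Its composition with the character $\lambda$ is an
invariant function which restricts to $t^\lambda$.

\subsection{$E$ lies in $A$}\label{upper}
Fix $\alpha\in R$, and let $v\in\Lg$ be a root vector for the root $\ach$ of
$\LG$. There is a constant $c\ne0$ such that $[x,v]=c\,\alpha(x)v$ for all
$x\in\ft$. Conjugation by $\exp(v/\alpha(x))$ acts on a point of
$\LT\times\ft^{reg}$ by
\begin{equation}\label{conj}
(g,\,x)\ \longmapsto\ \big(\exp(u_\alpha(g,x)\,v)\,g,\ \ x-cv\big).
\end{equation}
The right hand side defines a morphism from the irreducible variety
$\Spec P_\alpha[u_\alpha]$ to $\LG\times\Lg$. We claim that it lands in $C$.
The two components commute where $\alpha(x)\neq0$, hence everywhere. If
$\alpha(x)\ne0$, then $x-cv$ is conjugate to the regular element $x$. If
$\alpha(x)=0$, then $x-cv$ has semisimple part $x$ and nilpotent part $-cv$.
No root other than $\pm\alpha$ vanishes at $x$, so the centralizer of $x$ has
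derived algebra $\mathfrak{sl}_2$, in which $v$ is regular. Thus $x-cv$ is
regular in this case too.

The pullback of $z\in Z$ under this morphism belongs to $P_\alpha[u_\alpha]$.
Since $z$ is invariant, the pullback agrees with $z$ on $\LT\times\ft^{reg}$.
Hence $Z\subset A$, and $E\subset A$. Proposition~\ref{cent} is proved. \qed

\section{Blow-ups and divided differences}

Here we prove Proposition~\ref{blow}. The inclusion $P[J/\Delta]\subset A$ is
immediate: $\Delta/x_\alpha$ is a unit of $S_\alpha$, so
$J(\alpha)/\Delta\subset P_\alpha+u_\alpha P_\alpha$. We have to find a stable
module.

\subsection{Functions with simple poles}\label{simple}
Put
\[
N(\alpha)=P_\alpha+\partial_\alpha(P_\alpha),\qquad
N=\bigcap_{\alpha\in R}N(\alpha)\supset P .
\]
By \eqref{leibniz}, $N(\alpha)$ is an $S_\alpha$-module preserved by
$\partial_\alpha$. In particular $N(-\alpha)=N(\alpha)$. The group $W$ permutes
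the modules $N(\alpha)$, so it preserves $N$.

We claim that $\partial_\alpha N\subset N$. Let $f\in N$. Then
$\partial_\alpha f\in N(\pm\alpha)$. For $\beta\ne\pm\alpha$ we have
$f-s_\alpha f\in N\subset N(\beta)$, and $x_\alpha$ is a unit of $S_\beta$. So
$\partial_\alpha f\in N(\beta)$ as well.

By the Leibniz rule \eqref{leibniz}, the subring of $Q$ generated by $N$ is a
stable module.

\subsection{Their numerators}
It remains to check that $\Delta N\subset J$. The reflection $s_\alpha$ acts
trivially on
\[
P/J(\alpha)=(S/x_\alpha S)[\Lambda/\BZ\ach],
\]
hence on its localization $P_\alpha/J(\alpha)P_\alpha$. Therefore
$x_\alpha N(\alpha)\subset J(\alpha)P_\alpha$. So for $f\in N$ we have
$\Delta f\in J(\alpha)P_\alpha$ for every $\alpha$, and $\Delta f\in P$ by
\eqref{free}. The image of $\Delta f$ in $P/J(\alpha)$ is killed by a product
of elements $x_\beta$ with $\beta\neq\pm\alpha$. These are not zero divisors in
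$S/x_\alpha S$, so the image is zero. Thus $\Delta f\in J$, and
Proposition~\ref{blow} is proved. \qed

\section{($K$-)homology and divided differences}

Here we prove Theorems~\ref{H} and~\ref{K}, treating the two theories together.

\subsection{Reminder on Schubert cells}\label{reminder}
Let $\Gr$ be the affine Grassmannian of the adjoint group $G_{ad}$. The group
$\GF$ acts on it, and the $T$-fixed points are indexed by $\Lambda$. The
connected components correspond to the cosets of the coroot lattice, and
$\Gr_G$ is the union of the components whose cosets lie in $Y$. Let
$I\subset\GO$ be the Iwahori subgroup. It is an extension of $T$ by a
prounipotent group, so $h^I=h^T$. Let $I_i\supset I$ be the minimal parahoric
subgroup of an affine simple reflection $s_i$. We write $[X]$ for the
fundamental class of $X$ (resp.\ the class of its structure sheaf).

We use three standard facts.

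(A) \emph{Bruhat decomposition} \cite[Chapter VII]{Ku}. The $I$-orbits
$X_\lambda$ of the fixed points form a paving of $\Gr$ by affine spaces with
linear actions of $T\times\Gm$. If $\dim X_\lambda>0$, there are $i$ and $\nu$,
with $\dim X_\nu=\dim X_\lambda-1$, such that the action map
$I_i\times_I\overline X_\nu\to\Gr$ has image $\overline X_\lambda$, and the
preimage of $X_\lambda$ lies in $I_i\times_IX_\nu$ and maps isomorphically onto
$X_\lambda$.

(B) \emph{Cellular fibration lemma} \cite[5.5]{CG}. Let $X\subset\Gr$ be a
closed union of cells. Any classes $b_\lambda\in h^T(\overline X_\lambda)$
restricting to $[X_\lambda]$ on $X_\lambda$, one for each cell of $X$, form an
$S$-basis of $h^T(X)$.

(C) \emph{Localization theorem} \cite{Br,Th}. Let $X$ be a projective
$T$-variety with finitely many fixed points. Their classes form a basis of
$h^T(X)\otimes_S\Frac(S)$. If $X$ is smooth, then $[X]=\sum_p[p]/\epsilon_p$,
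where $\epsilon_p$ is the product of the $x_\chi$ over the tangent weights
$\chi$ at $p$.

Facts (B) and (C) hold for the torus $T\times\Gm$ as well.

\subsection{Localization and convolution}
Put $M=h^T(\Gr)$. It is a free $S$-module by (B). By (C) we can regard it as a
submodule of $Q$, the class of the fixed point $\lambda$ being $t^\lambda$.
Then $h^T(\Gr_G)=M^\Gamma$.

The group $W\ltimes\Lambda$ acts on $M$ through its representatives in
$G_{ad}(\mathbf F)$. Looking at the fixed points, we see that $W$ acts as
in~\ref{two} and that $\lambda\in\Lambda$ acts by multiplication by
$t^\lambda$. So $M$ is a $W$-invariant $P$-submodule of $Q$ containing $1$.

Let $L$ be $I$ or $\GO$. For $a\in h^T(\GF/L)$ and $b\in h^L(\Gr)$, the
convolution $a\star b\in M$ is the direct image of the twisted product of $a$
and $b$ under $\GF\times_L\Gr\to\Gr$. It is $S$-linear in $a$. Let $a=[w]$ be
the class of the fixed point given by $w\in W\ltimes Y$. Then the twisted
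product is $b$ placed on the fiber over this point, and the fiber maps to $\Gr$
by the translation $w$. Hence $[w]\star b=w(b)$, where on the right $b$ is
regarded as a $T$-equivariant class. Since $M$ is torsion free, we obtain
\begin{equation}\label{conv}
a\star b=\sum_w c_w\,w(b)\qquad\text{if}\quad a=\sum_wc_w[w],\quad c_w\in\Frac(S).
\end{equation}

\begin{prop}\label{unique}
Every stable module $E\subset A$ satisfies $M=E=A$.
\end{prop}

\begin{proof}
Consider the operator $D_i(b)=[I_i/I]\star b$ on $M$. The projective line
$I_i/I$ has fixed points $1$ and $s_i$, with tangent weights $-\alpha$ and
$\alpha$ for some $\alpha\in R$. Here $s_i=t^{k\ach}s_\alpha$ for an integer
$k$. Choose $\mu\in\Lambda$ with $\langle\alpha,\mu\rangle=k$. Then
$s_i=t^\mu s_\alpha t^{-\mu}$, and (C) and \eqref{conv} give
\begin{equation}\label{D}
D_i=x_{-\alpha}^{-1}+x_\alpha^{-1}s_i=\kappa-t^\mu\,\partial_\alpha\,t^{-\mu}.
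\end{equation}

We first show that $M\subset E$. Put $b_\lambda=t^\lambda$ if $X_\lambda$ is a
point, and otherwise put $b_\lambda=D_i(b_\nu)$ with $i,\nu$ as in (A). By
induction on dimension, $b_\lambda$ comes from a class on $\overline X_\lambda$
which restricts to $[X_\lambda]$. By (B) these classes span $M$. They lie in
$E$, because $E$ contains $P$ and is preserved by the right hand side of
\eqref{D}.

Next we show that $A\subset M$. By \eqref{D}, $M$ is preserved by
$\partial_\alpha$ for the simple roots $\alpha$, hence for all roots by
$W$-invariance. Given a root $\alpha$, choose $\mu\in\Lambda$ with
$\langle\alpha,\mu\rangle=1$. We have the identity of operators
\begin{equation}\label{u}
t^\mu\,\partial_\alpha\,t^{-\mu}-\partial_\alpha
=x_\alpha^{-1}(1-t^\ach s_\alpha)-x_\alpha^{-1}(1-s_\alpha)=u_\alpha s_\alpha .
\end{equation}
So $u_\alpha M\subset M$, and therefore $P_\alpha[u_\alpha]\subset M_\alpha$.
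Since $M$ is free, \eqref{free} gives $A\subset\bigcap_\alpha M_\alpha=M$.
\end{proof}

\begin{prop}\label{inv}
Restriction of equivariance is an isomorphism
$\res\colon h^\GO(\Gr_G)\to M^{W\times\Gamma}$ of $S^W$-modules. It takes
convolution to the multiplication of $Q$.
\end{prop}

\begin{proof}
Let $\mathcal B=\GO/I$ be the flag variety of $G$, and let $\epsilon\in S$ be
the Euler class of its tangent space at the base point. For $b\in h^I(\Gr_G)$
the class $\ind(b)=[\mathcal B]\star(\epsilon b)$ is naturally
$\GO$-equivariant. By (C) we have $[\mathcal B]=\sum_{w\in W}[w]/w(\epsilon)$,
so \eqref{conv} gives
\[
\res\ind(b)=\sum_{w\in W}w(b).
\]
Now let $a\in h^\GO(\Gr_G)$. Under the isomorphism
$\GO\times_I\Gr_G\simeq\mathcal B\times\Gr_G$, the twisted product of
$[\mathcal B]$ and $\epsilon\res(a)$ becomes the exterior product of the Euler
class of $\mathcal B$ and $a$. The Euler class has direct image $|W|$ on the
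point, by (C). Hence $\ind\res(a)=|W|\,a$. So $\res$ is an isomorphism onto
$h^T(\Gr_G)^W=M^{W\times\Gamma}$.

Finally, let $a,b\in h^\GO(\Gr_G)$ and $\res(a)=\sum c_\lambda t^\lambda$.
Formula \eqref{conv} for $L=\GO$ reads
$\res(a\star b)=\sum c_\lambda t^\lambda\res(b)=\res(a)\res(b)$.
\end{proof}

\subsection{Loop rotation}\label{loop}
Put $\widehat S=h^{T\times\Gm}(pt)$ and $\widehat M=h^{T\times\Gm}(\Gr_G)$. By
(B), the classes $[\overline X_\lambda]$, $\lambda\in Y$, form an
$\widehat S$-basis of $\widehat M$, and $\widehat M/\hbar\widehat M=M^\Gamma$.
Formula \eqref{conv} and the first part of the last proof are unchanged when
$\Gm$ is added to all the groups. Hence
$h^{\GO\rtimes\Gm}(\Gr_G)=\widehat M^W$. This algebra has no $\hbar$-torsion,
and it reduces to $h^\GO(\Gr_G)$ modulo $\hbar$ because taking $W$-invariants
is exact.

The fixed point classes are expressed in the above basis by a triangular
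matrix. Its diagonal entries are nonzero modulo $\hbar$, by (C) for $T$. So
every element of $\widehat M$ has the form $\sum c_\lambda t^\lambda$ with
$c_\lambda$ in the local ring $\widehat S_{(\hbar)}$, and its image in $M$ is
obtained by setting $\hbar=0$.

The loop $\lambda(\mathsf t)$ normalizes $T\times\Gm$. With the appropriate
choice of the generator $\hbar$ (resp.\ $q$), it acts on $\widehat S$ by
\[
\tau_\lambda(\chi)=\chi+\langle\chi,\lambda\rangle\hbar\qquad
\big(\text{resp. }\ \tau_\lambda(e^\chi)=q^{\langle\chi,\lambda\rangle}e^\chi\big).
\]
So by \eqref{conv} convolution on $\widehat M^W$ is the restriction of the
product
\[
(ft^\lambda)\star(gt^\mu)=f\,\tau_\lambda(g)\,t^{\lambda+\mu},\qquad
f,g\in\widehat S_{(\hbar)} .
\]
Since $\tau_\lambda(g)\equiv g+\hbar\,\xi_\lambda(g)\pmod{\hbar^2}$, the loop
rotation bracket on $M^{W\times\Gamma}$ is the standard bracket
\eqref{bracket}.

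\subsection{Proof of Theorem~\ref{K}}
Part a) follows from Proposition~\ref{inv}. Propositions~\ref{blow}
and~\ref{unique} give $M=P[J/\Delta]$. The ideal $J$ is $\Gamma$-invariant,
that is, graded by $\Lambda/Y$. Since the $t^\lambda$ are units,
$J=PJ^\Gamma$. Hence $M^\Gamma=P^\Gamma[J^\Gamma/\Delta]$, and b) follows from
Proposition~\ref{inv} by taking $W$-invariants. Part c) was proved
in~\ref{loop}. \qed

\subsection{Proof of Theorem~\ref{H}}
Part a) follows from Proposition~\ref{inv}. In homology, $P$, $Q$ and $A$
depend only on the root system. Let $C^{sc}$ be the variety $C$ for the simply
connected cover $\LG^{sc}$ of $\LG$. Propositions~\ref{cent} and~\ref{unique}
give $\BC[C^{sc}]^{\LG^{sc}}=M^W$. We have $C=C^{sc}/\Gamma$, where the central
subgroup $\Gamma\subset\LG^{sc}$ multiplies the first coordinate. This induces
the action of~\ref{two} on $Q$. Hence $\BC[\fZ^\LG_\Lg]=M^{W\times\Gamma}$, and
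b) follows from Proposition~\ref{inv}.

This identification is the pullback along the map
$\LT\times\ft^{reg}\subset C\to\fZ^\LG_\Lg$, which is generically a
$W$-covering. The Liouville form $\langle x,g^{-1}dg\rangle$ of
$\mathsf T^*\LG$ restricts on $\LT\times\ft^{reg}$ to the Liouville form of
$\mathsf T^*\LT$. So the symplectic form of~\ref{defZ} induces the standard
bracket on $M^{W\times\Gamma}$, and c) follows from~\ref{loop}. \qed

\begin{rem}
The equality $P^\Gamma[J^\Gamma/\Delta]=h^T(\Gr_G)$ was proved for both
theories. It shows that the ring of functions on the affine blow-up is free
over $S$. In homology it also identifies $\fZ^\LG_\Lg$ with the quotient by $W$
of the affine blow-up of $\LT\times\ft$, which is one of the cases of
\cite[Proposition 2.8(b)]{BFM}.
\end{rem}

\end{document}
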